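\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{defi}[teor]{Definition}
\newenvironment{remark}{\medskip\noindent{\bf Remark:}\enspace}{\medskip}
\newcommand{\PG}{{\rm PG}}
\newcommand{\bF}{{\bf F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cI}{{\cal I}}

\begin{document}
\title{Cameron--Liebler line classes with small parameter\\ in $\PG(3,p)$, $p$ prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Cameron--Liebler line class with parameter $x$ in $\PG(3,q)$ is a set of lines that has $x$ lines in common with every spread. Nontrivial classes with $x$ of order $q^2$ exist for every odd $q$, while the known lower bound for $x$ has order $q^{4/3}$. We close this gap for prime fields by showing that every nontrivial class in $\PG(3,p)$ has $x>10^{-11}p^2$.

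Treating the hyperbolic and the elliptic linear congruences together, we first find that every form of degree $2(p-1)$ sums to zero over the image of a class on the Klein quadric. We then show that a small nonempty set with this property has many points on some line. This forces a class with small parameter to contain all lines through a point or all lines in a plane.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power. A set of lines of $\PG(3,q)$ is a {\em Cameron--Liebler line class with parameter $x$\/} if it contains exactly $x$ lines of every spread. The lines through a point form such a class with $x=1$, and so do the lines in a plane. If the point is not in the plane, then the union of the two is a class with $x=2$. The complement of a class is a class with parameter $q^2+1-x$. These examples, the empty set, and their complements are called {\em trivial}.

Cameron and Liebler \cite{CL} met these sets in their study of collineation groups with equally many orbits on points and on lines, and conjectured that all of them are trivial. Drudge \cite{Dr} found a counterexample for $q=3$, and Bruen and Drudge \cite{BD} constructed classes with $x=(q^2+1)/2$ for all odd $q$. Further infinite families have $x=(q^2-1)/2$ \cite{DDMR,FMX} and $x=(q+1)^2/3$ \cite{FMRXZ}. In all these families the parameter has order $q^2$.

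This leaves the problem of how small the parameter of a nontrivial class can be. After work of Penttila \cite{Pe} and several others, Metsch excluded $2<x\leq q$ in \cite{Me1}, and
\[ 2<x\leq q\sqrt[3]{q/2}-2q/3 \]
in \cite{Me2}. As far as we know, this has remained the best bound, also when $q$ is prime. A modular condition of Gavrilyuk and Metsch \cite{GMe} excludes about half of all values of $x$, but does not raise the order of the bound.

In this paper we determine the order of magnitude for prime fields. We prove that a nontrivial class in $\PG(3,p)$ satisfies
\[ 10^{-11}p^2<x<p^2+1-10^{-11}p^2 . \]
By \cite{BD}, the exponent $2$ cannot be improved. The constant has not been optimized, and the bound is stronger than that of \cite{Me2} only for very large $p$.

One step of our proof resembles the way in which Hollmann and Xiang \cite{HX} study the lines of a plane relative to a conic. They pass to an extension field, where every non-tangent line meets the conic in a pair of points, rational or conjugate, and they obtain single formulas for the hyperbolic and the elliptic lines. The lines of $\PG(5,p)$ relative to the Klein quadric have the same types. A single formula counts the lines of a class in all linear congruences, and because no type is left out, it yields a polynomial identity. We then work over an extension field, and recognize the rational points by means of the Frobenius map.

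The tools for exploiting the identity come from algebraic geometry. We use the method of St\"ohr and Voloch \cite{SV} (see \cite{Vo} for surfaces), the vector bundle argument of Reider \cite{Re}, and the Frobenius trace as a substitute for vanishing theorems, an idea due to Mehta and Ramanathan \cite{MR} (see also \cite{Sch}). In finite geometry, an intersection property modulo $p$ was the key to the classification of the ovoids of $Q(4,p)$ \cite{BGS}, and linear dependencies of the kind used here appear, for sets in a plane, in recent work on the strong cylinder conjecture \cite{DLZ}.

The paper is arranged as follows. Section~2 fixes the notation and introduces dependent sets. In Section~3 we show that a class is a dependent set, and that a class with small parameter has few lines in each pencil unless it contains a star or a plane of lines. The next three sections concern dependent sets with few points on each line. Section~4 shows that they do not lie on two hypersurfaces of low degree without a common component. Sections~5 and~6 consider a single hypersurface, according to whether its second fundamental form is nondegenerate or degenerate in a suitable sense. The main theorem is proved in Section~7.

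\section{Definitions and notation}

\subsection{Quadrics}

Throughout, $p$ is an odd prime and $K$ is an algebraic closure of $\bF_p$. Varieties are taken over $K$, and {\em rational\/} means defined over $\bF_p$. We fix a coordinate vector for each projective point, with entries in $\bF_p$ if the point is rational.

Let $n\in\{4,5\}$, and let $B$ be a nondegenerate symmetric bilinear form over $\bF_p$ in the variables $y=(y_0,\ldots,y_n)$. Write $Q(y)=B(y,y)$, let $\cQ$ be the quadric $Q=0$, and let $\perp$ be its polarity. The ring $R=K[y]/(Q)$ is a unique factorization domain \cite[Exercise~II.6.5]{Ha}. Its part of degree $k$ is denoted by $R_k$, and $V(F,G,\ldots)$ is the set of common zeros of $F,G,\ldots$ on $\cQ$. If $F\in R_e$ is prime, then $V(F)$ is an irreducible variety of degree $2e$.

For $n=5$ we always take the Klein quadric, and we denote it by $\cK$. In that case
\begin{equation}\label{dims}
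\dim R_k=\frac{(k+1)(k+2)^2(k+3)}{12},\qquad \dim R_k-\dim R_{k-1}>\frac{k^3}{3}.
\end{equation}

\subsection{Cameron--Liebler line classes}

The rational points of $\cK$ are the lines of $\PG(3,p)$, and the rational lines of $\cK$ are the pencils. The rational planes of $\cK$ are called {\em generators\/}. They form two families, which correspond to the points and to the planes of $\PG(3,p)$. Two generators of the same family always meet, and each rational line of $\cK$ is on one generator of each family.

We regard a Cameron--Liebler line class as a set $T$ of rational points of $\cK$. We use the following standard characterization \cite{CL,Pe}: $T$ is a class if and only if its characteristic function is a real linear combination $\sum_\pi a_\pi\chi_\pi$ of characteristic functions of generators. The parameter is then $x=\sum_\pi a_\pi$, and $|T|=x(p^2+p+1)$. In particular, if $T$ contains a generator $\pi$, then $T\setminus\pi$ is a class with parameter $x-1$.

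\subsection{Dependent sets}

\begin{defi}
Let $d\geq0$ be an integer. A nonempty finite set $Z$ of points is {\em $d$-dependent\/} if there are {\em nonzero\/} elements $c_P\in K$, $P\in Z$, such that
\[ \sum_{P\in Z}c_P\Phi(P)=0 \]
for all forms $\Phi$ of degree $d$. For real $d$, we read $d$ as $\lceil d\rceil$.
\end{defi}

This is the Cayley--Bacharach property. Let $Z$ be $d$-dependent, and let $D$ be a form of degree $j\leq d$ that does not vanish on all of $Z$. The coefficients $c_PD(P)$ show that
\begin{equation}\label{resid}
\mbox{$Z\setminus V(D)$ is $(d-j)$-dependent.}
\end{equation}
Taking for $D$ a linear form without zeros on $Z$, we see that $Z$ is also dependent in every smaller degree. Consequently no form of degree at most $d$ vanishes at all points of $Z$ but one.

The following lemma lets us work at smooth points only.

\begin{lem}\label{smooth}
Let $Z\subseteq\cQ$ be $d$-dependent, and suppose that a nonzero element of $R_k$ vanishes on $Z$, where $2k<\min(p,d)$. Then there are a prime $F\in R$ of degree at most $k$ and a $(d-2k)$-dependent subset of $Z$ that consists of smooth points of $V(F)$.
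\end{lem}

\begin{proof}
For constant vectors $a,b$, the derivation $\delta=B(y,a)\partial_b-B(y,b)\partial_a$ kills $Q$, and so maps $R_k$ to itself. At each nonzero point of the cone over $\cQ$, these derivations span the tangent space.

Choose a nonzero $\Phi\in R_k$ vanishing on $Z$, and a point $P\in Z$, such that the order $r$ of $\Phi$ at $P$ is as small as possible. The complement of a tangent hyperplane in $\cQ$ is an affine space, on which $\Phi$ is a polynomial of degree at most $2k$. Hence $r<p$, and some $\delta\Phi$ has order $r-1$ at $P$. If $r\geq2$, then $\delta\Phi$ vanishes on $Z$, contrary to the choice of $r$. So $r=1$ and $\delta\Phi(P)\neq0$.

Let $F$ be the prime factor of $\Phi$ that vanishes at $P$, and put $D=(\delta\Phi)\cdot\Phi/F$. Then $D(P)\neq0$. At every point of $Z\setminus V(D)$ we have $F=0$ and $\delta F\neq0$. Now apply (\ref{resid}).
\end{proof}

\section{Intersections with hyperbolic and elliptic congruences}

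In this section $T$ is a class with parameter $x$. A non-tangent rational line $L$ meets $\cK$ in two rational points or in two conjugate points. Accordingly, $L^\perp\cap\cK$ is a hyperbolic or an elliptic linear congruence; the latter is a regular spread. The next lemma, which is well known, covers both types as well as the degenerate ones.

\begin{lem}\label{counts}
For every point $P$ and every line $L$ of $\PG(5,p)$, we have
\[ |T\cap P^\perp|=x(p+1)+p^2|T\cap\{P\}|,\qquad |T\cap L^\perp|=x+p\,|T\cap L|. \]
\end{lem}

\begin{proof}
Both formulas are linear in the pair formed by $x$ and the characteristic function of $T$. So we may assume that $T$ is a generator $\pi$ and that $x=1$. Since $\pi^\perp=\pi$, every vector subspace $U$ satisfies $\dim(\pi\cap U^\perp)=3-\dim U+\dim(\pi\cap U)$. This gives both formulas.
\end{proof}

\begin{teor}\label{depend}
A nonempty class $T$ is $2(p-1)$-dependent, with all coefficients equal to $1$.
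\end{teor}

\begin{proof}
Consider the polynomial
\[ f(y,z)=\sum_{P\in T}B(P,y)^{p-1}B(P,z)^{p-1}. \]
For nonzero rational vectors $y,z$, its value is congruent modulo $p$ to
\[ |T|-|T\cap y^\perp|-|T\cap z^\perp|+|T\cap\langle y,z\rangle^\perp|. \]
By Lemma~\ref{counts}, each of the four cardinalities is congruent to $x$, whatever the type of $\langle y,z\rangle$. So $f$ vanishes on $\bF_p^{12}$. As its degree in each variable is less than $p$, it is the zero polynomial.

Let $P^*$ be the coefficient vector of the linear form $B(P,\cdot)$. For exponent vectors $\alpha,\beta$ of total degree $p-1$, the coefficient of $y^\alpha z^\beta$ in $f$ is $\sum_{P\in T}(P^*)^{\alpha+\beta}$ times two multinomial coefficients, and these are nonzero modulo $p$. Every exponent vector of total degree $2(p-1)$ is such a sum $\alpha+\beta$. Since $B$ is nondegenerate, the theorem follows.
\end{proof}

We also need to know that a class with small parameter is thinly spread over the pencils. The identity (\ref{pattern}) below is one of the equations for the patterns of Gavrilyuk and Mogilnykh \cite{GMo}; we include its short proof.

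\begin{lem}\label{thin}
If $T$ contains no generator, then every rational line of $\cK$ contains at most $x/(p+1)+2\sqrt{x}$ points of $T$.
\end{lem}

\begin{proof}
Write $t(L)=|T\cap L|$. Let $\pi$ be a generator, and choose a rational point $P\in\pi\setminus T$. In the sums below, $L$ runs through the $(p+1)^2$ rational lines of $\cK$ on $P$. By Lemma~\ref{counts}, we have $\sum t(L)=x(p+1)$.

We count the pairs of perpendicular points $P_1,P_2\in T$ with $P_1\in P^\perp$ and $P_2\notin P^\perp$. If $P_1$ is on $L$, then the number of choices for $P_2$ is
\[ |T\cap P_1^\perp|-|T\cap L^\perp|=p\,(x+p-t(L)). \]
On the other hand, there are $xp^2$ points $P_2\in T\setminus P^\perp$. For each of them the line $PP_2$ has exactly one point in $T$, so there are $x+p$ choices for $P_1$. Hence
\[ p(x+p)x(p+1)-p\sum t(L)^2=xp^2(x+p), \]
that is,
\begin{equation}\label{pattern}
\sum t(L)^2=x(x+p).
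\end{equation}
It follows that $\sum\bigl(t(L)-x/(p+1)\bigr)^2=xp$. The Cauchy--Schwarz inequality, applied to the $p+1$ lines $L$ that lie in $\pi$, now gives
\[ |T\cap\pi|-x\leq\sqrt{xp(p+1)}\leq(p+1)\sqrt{x}. \]

Finally, let $L$ be any rational line of $\cK$, and let $\pi,\pi'$ be the two generators on $L$. Then $L^\perp\cap\cK=\pi\cup\pi'$, so by Lemma~\ref{counts},
\[ (p+1)\,t(L)=|T\cap\pi|+|T\cap\pi'|-x\leq x+2(p+1)\sqrt{x}. \qedhere \]
\end{proof}

\section{Dependent sets on two hypersurfaces}

We first take $n=4$, so that $\cQ$ is a threefold, and we return to $\cK$ at the end of the section. The first lemma is the simplest case of the bound of St\"ohr and Voloch \cite{SV}. We do not assume that the curve is rational.

\begin{lem}\label{sv}
Let $F,G\in R$ be coprime forms of degree less than $p$. Let $Y$ be an irreducible component of the curve $V(F,G)$, of degree $\delta$ and geometric genus $g$. If $Y$ is not a line, then the number $N$ of rational points on $Y$ satisfies
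\[ 2N\leq 2g-2+(p+2)\delta. \]
\end{lem}

\begin{proof}
After renumbering, we may write the generic point of $Y$ as $y=(1,y_1,\ldots,y_4)$, where $y_1$ is a separating variable of the function field $K(Y)$. A prime denotes the derivative with respect to $y_1$.

Suppose that $y''=0$. Then $y=a+y_1b$, where $a$ and $b=y'$ have entries in the field $K(Y)^p$ of constants. The element $y_1$ has degree $p$ over this field, and $Q,F,G$ have smaller degree. Hence these three forms vanish identically on the line spanned by $a$ and $b$. This line is then a component of $V(F,G)$ through the generic point of $Y$, so $Y$ is a line.

So we may assume that $y_2''\neq0$. Put $v=(y_0,y_1,y_2)$, let $v^{(p)}$ be the vector of $p$-th powers, and let $W=\det(v^{(p)},v,v')$. Then $W'=\pm(y_1^p-y_1)y_2''$, so $W\neq0$. On the smooth model of $Y$, the determinant $W$ defines a section of $\cO(p+2)\otimes\omega$, which has degree $(p+2)\delta+2g-2$.

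Consider a branch centered at a rational point, with local parameter $s$, and normalize $y$ by a coordinate that is nonzero at this point. Then $v(0)\in\bF_p^3$, and hence
\[ v^{(p)}=v(0)+O(s^p)=v-s\,\frac{dv}{ds}+O(s^2). \]
So the section vanishes at least twice on this branch, and the bound follows.
\end{proof}

The next lemma points in the opposite direction: a dependent set on a curve has many points compared with the degree of a suitable part of that curve. The proof follows Reider \cite{Re}. No instability theorem is needed, because the form $G$ provides the required section.

\begin{lem}\label{reider}
Let $F\in R_e$ be prime, and let $Z$ be a $d$-dependent set of smooth points of the surface $S=V(F)$, where $d$ is an integer. Let $G\in R_t$ vanish on $Z$, where $F\nmid G$ and $e+t\leq d$. Then there are irreducible components $Y_1,\ldots,Y_r$ of $V(F,G)$ that cover $Z$, and whose degrees $\delta_i$ and geometric genera $g_i$ satisfy
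\[ |Z|\geq(d-e-t)\sum_i\delta_i,\qquad 2g_i-2\leq(e+t)\delta_i. \]
\end{lem}

\begin{proof}
The surface $S$ is a complete intersection. So its dualizing sheaf is $\cO_S(e-3)$, all sections of $\cO_S(j)$ come from forms, and $H^1(\cO_S(j))=0$ for all $j$. Put $\ell=d-e+3$. By Serre duality,
\[ {\rm Ext}^1(\cI_Z(\ell),\cO_S)\cong H^1(\cI_Z(d))^*, \]
and the right-hand side is the space of linear relations on $Z$ in degree $d$. The relation $(c_P)$ therefore gives an extension
\begin{equation}\label{serre}
0\to\cO_S\to\cE\to\cI_Z(\ell)\to0.
\end{equation}
Its local class at $P\in Z$ is a nonzero multiple of $c_P$. Since $S$ is smooth at $P$ and $c_P\neq0$, the sheaf $\cE$ is locally free of rank two (Serre's construction, see \cite[Theorem~5.1.1]{HL}). As $H^1(\cO_S(t-\ell))=0$, the section $G$ of $\cI_Z(t)$ lifts to a section $\sigma$ of $\cE(t-\ell)$.

Let $\tilde S$ be the minimal resolution of the normalization of $S$. It is isomorphic to $S$ over the smooth locus. We pull (\ref{serre}) and $\sigma$ back to $\tilde S$. Let $H$ be the hyperplane class on $\tilde S$. Then $H$ is nef, $H^2=2e$, $c_1(\cE)=\ell H$ and $c_2(\cE)=|Z|$.

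Let $A\geq0$ be the divisorial part of the zero scheme of $\sigma$. Dividing $\sigma$ by an equation of $A$ and mapping to the quotient in (\ref{serre}), we see that $C={\rm div}(G)-A$ is effective and contains $Z$. We also obtain a section of $\cE(C-\ell H)$ with finitely many zeros. Hence
\[ 0\leq c_2(\cE(C-\ell H))=|Z|-\ell\,H\cdot C+C^2. \]
Every divisor $C'$ with $0\leq C'\leq{\rm div}(G)$ satisfies $0\leq H\cdot C'\leq2et$. So by the Hodge index theorem,
\begin{equation}\label{hodge}
C'^2\leq(H\cdot C')^2/(2e)\leq t\,H\cdot C'.
\end{equation}
With $C'=C$, this gives $|Z|\geq(\ell-t)\,H\cdot C$.

Let $\tilde Y_1,\ldots,\tilde Y_r$ be the components of $C$ that meet $Z$. They map birationally onto components $Y_i$ of $V(F,G)$. We have $\delta_i=H\cdot\tilde Y_i$ and $\sum\delta_i\leq H\cdot C$, so the first inequality holds.

The canonical class of $\tilde S$ is $(e-3)H-\Delta$, where $\Delta$ lies over the singular locus of $S$. The divisor $\Delta$ is effective, because the conductor is effective and the resolution is minimal. No $\tilde Y_i$ is a component of $\Delta$. By adjunction and (\ref{hodge}),
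\[ 2g_i-2\leq\tilde Y_i^2+(e-3)\delta_i\leq(t+e)\delta_i. \qedhere \]
\end{proof}

\begin{teor}\label{curves}
Let $Z$ be a $0.9p$-dependent set of rational points of the threefold $\cQ$, with at most $p/2$ points on each line of $\cQ$. Then $Z$ is not contained in $V(G_1,G_2)$ for any coprime forms $G_1,G_2\in R$ of degree at most $p/20$.
\end{teor}

\begin{proof}
Suppose that it is. By Lemma~\ref{smooth}, there are a prime $F$ of degree $e\leq p/20$ and a $0.8p$-dependent set $Z'\subseteq Z$ of smooth points of $V(F)$. One of $G_1,G_2$ is not divisible by $F$; call it $G$, and let $t$ be its degree. Lemma~\ref{reider} gives curves $Y_i$ covering $Z'$ with
\[ |Z'|\geq0.7p\sum\delta_i,\qquad 2g_i-2\leq0.1p\,\delta_i. \]
If $Y_i$ is not a line, then by Lemma~\ref{sv} it contains at most $(0.55p+1)\delta_i$ points of $Z'$. If $Y_i$ is a line, then the same holds by assumption. Hence $0.7p\leq0.55p+1$. This is false, since $1\leq e\leq p/20$.
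\end{proof}

From now on we take $n=5$, so that $R$ is the coordinate ring of $\cK$.

\begin{cor}\label{surfaces}
Let $Z$ be a $1.9p$-dependent set of rational points of $\cK$, with at most $p/2$ points on each line of $\cK$. Then $Z$ is not contained in $V(G_1,G_2)$ for any coprime forms $G_1,G_2\in R$ of degree at most $p/20$.
\end{cor}

\begin{proof}
Suppose that it is, so that $p\geq20$, and fix $P\in Z$. The surface $V(G_1,G_2)$ has at most $p^2/200$ irreducible components. A component that is a plane lies only in tangent hyperplanes of $\cK$. Any other component lies in at most $p+1$ rational hyperplanes. There are more than $p^4$ rational hyperplanes on $P$, and $p(p+1)^2+1$ of them are tangent. So some non-tangent rational hyperplane $\lambda=0$ on $P$ contains no component.

This hyperplane meets $\cK$ in a nonsingular quadric $\cQ$, on which $G_1$ and $G_2$ are coprime. Choose a rational linear form $\mu$ with $\mu(P)\neq0$. The form $D=\mu^p-\mu\lambda^{p-1}$ is nonzero at $P$, and vanishes at every rational point with $\lambda\neq0$. By (\ref{resid}), the set $Z\setminus V(D)$ is a $0.9p$-dependent subset of $\cQ$. This contradicts Theorem~\ref{curves}.
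\end{proof}

\section{Separating the rational points of a hypersurface}

In this section and the next, we assume that $p\geq10^5$, that $F$ is a form of degree $e\leq p/200$ that is prime in $R$, and that $X=V(F)$. So $X$ is an irreducible line complex.

Let $\nu(y)$ be the gradient of $F$ with respect to $B$, defined by $B(\nu(y),z)=\sum_iz_i\,\partial F/\partial y_i$, and let $h_y$ be the Hessian bilinear form of $F$ at $y$. Then $B(y,\nu(y))=eF(y)$. A point $P\in X$ is smooth if and only if $P$ and $\nu(P)$ are linearly independent, and its tangent space is then $T_P=\langle P,\nu(P)\rangle^\perp$. Both $B$ and $h_P$ induce forms on the three-dimensional space $T_P/P$. The first of these is nondegenerate if and only if $Q(\nu(P))\neq0$.

\begin{defi}
A point $P\in X$ is {\em ordinary\/} if $Q(\nu(P))\neq0$ and the restrictions of $B$ and $h_P$ to $T_P$ are linearly independent.
\end{defi}

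We will prove the following.

\begin{teor}\label{ordinary}
A $1.9p$-dependent set of rational points of $X$ contains no ordinary point.
\end{teor}

The proof needs two lemmas. The first one is an elementary instance of the method of Frobenius splitting \cite{MR}.

\begin{lem}\label{separate}
Let $Z$ be a finite subset of $K^m$ that contains the origin. Let $\theta\in K[w_1,\ldots,w_m]$ vanish to order at least $m(p-1)$ at every point of $Z$, and suppose that the coefficient of $(w_1\cdots w_m)^{p-1}$ in $\theta$ is nonzero. Then some polynomial of degree at most $\deg\theta/(p-1)$ is nonzero at the origin and vanishes at all other points of $Z$.
\end{lem}

\begin{proof}
For a polynomial $g$, the derivative $(-1)^m\partial_1^{p-1}\cdots\partial_m^{p-1}(\theta g)$ is a polynomial in $w_1^p,\ldots,w_m^p$. So it is the $p$-th power of a polynomial $\tilde g$, and
\[ \deg\tilde g\leq(\deg\theta+\deg g)/p. \]
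For $P\in Z$, the value $\tilde g(P)^p$ is the coefficient of $\prod_i(w_i-P_i)^{p-1}$ in the Taylor expansion of $\theta g$ at $P$. By the assumption on the order of $\theta$, this equals $\kappa_P\,g(P)$, where $\kappa_P$ is the corresponding coefficient of $\theta$.

Since $\kappa_0\neq0$, it follows that if $g$ is nonzero at the origin and vanishes on the rest of $Z$, then the same holds for $\tilde g$. Take such a $g$ of least degree. Then $\deg g\leq\deg\tilde g\leq(\deg\theta+\deg g)/p$, which is the required bound.
\end{proof}

\begin{lem}\label{conic}
Let $q_1=w_2^2-w_1w_3$, let $q_2\in K[w_1,w_2,w_3]$ be a quadratic form that is not a multiple of $q_1$, and let $b=\lfloor p/5\rfloor$. Then $q_1^{p-1}q_2^b$ contains a monomial in which all exponents are less than $p$.
\end{lem}

\begin{proof}
Multiples of $q_1^p=w_2^{2p}-w_1^pw_3^p$ contain no such monomial, so we may reduce $q_2^b$ modulo $q_1$. As $q_1$ is irreducible, the result is a nonzero combination of monomials $w_1^iw_2^\epsilon w_3^j$ with $\epsilon\in\{0,1\}$ and $i+\epsilon+j=2b$.

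Give $w_1,w_2,w_3$ the weights $0,1,2$, as suggested by the parametrization $(1,\xi,\xi^2)$ of the conic $q_1=0$. The monomials above have distinct weights, while all terms of
\[ q_1^{p-1}=\sum_{r=0}^{p-1}(w_1w_3)^{p-1-r}w_2^{2r} \]
have the same weight. So there is no cancellation in the product. The term with $r=2b$, multiplied by any of the monomials that occur, has exponents at most $p-1$, $4b+1$ and $p-1$. These are all less than $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ordinary}]
Let $Z$ be such a set, and suppose that $P\in Z$ is ordinary. We may assume that $y_0(P)\neq0$. By (\ref{resid}), we may replace $Z$ by its part in the affine space $y_0=1$, which is $(1.9p-1)$-dependent. Let $g$ and $f$ be the polynomials in $y_1,\ldots,y_5$ obtained from $Q$ and $F$.

For a polynomial $\phi$ in these variables, define
\[ \phi^*=\phi+\sum_{i=1}^5(y_i^p-y_i)\frac{\partial\phi}{\partial y_i}. \]
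Let $P'$ be a rational zero of $\phi$, and write $\phi=\phi_1+\phi_2+\cdots$, where $\phi_j$ is homogeneous of degree $j$ in $u=y-P'$. Since $y_i^p-y_i=u_i^p-u_i$, Euler's identity gives
\begin{equation}\label{double}
\phi^*=-\phi_2+\mbox{terms of degree at least three.}
\end{equation}
So $g^*$ and $f^*$ vanish to order at least two at every point of $Z$.

Now expand $g$ and $f$ at $P$. Since $P$ is smooth, we can choose affine coordinates $w_1,\ldots,w_5$ over $K$, centered at $P$, with $w_4=g_1$ and $w_5=f_1$. Let $q_1$ and $q_2$ be the restrictions of $g_2$ and $f_2$ to $w_4=w_5=0$. These are the quadratic forms induced by $B$ and $h_P/2$ on $T_P/P$. As $P$ is ordinary, we can arrange that $q_1=w_2^2-w_1w_3$, and $q_2$ is not a multiple of $q_1$.

By Lemma~\ref{conic}, there is a monomial $M$ in $w_1,w_2,w_3$, of degree $p-1-2b$, such that $(w_1w_2w_3)^{p-1}$ occurs in $q_1^{p-1}q_2^bM$. For each $j$, let $\hat w_j$ be the $K$-linear combination of the polynomials $y_i^p-y_i$ whose linear part at $P$ is $w_j$. It has degree $p$ and vanishes at all rational points. Put
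\[ \theta=(gf)^{p-1}\,(g^*)^{p-1}\,(f^*)^b\,M(\hat w_1,\hat w_2,\hat w_3). \]

At every point of $Z$, the order of $\theta$ is at least
\[ 2(p-1)+2(p-1)+2b+(p-1-2b)=5(p-1). \]
By (\ref{double}), the part of degree $5(p-1)$ of $\theta$ at $P$ is $\pm(w_4w_5)^{p-1}g_2^{p-1}f_2^bM$. By the choice of $M$, it contains the monomial $(w_1\cdots w_5)^{p-1}$. Finally, $\deg g^*\leq p+1$ and $\deg f^*\leq p+e-1$, so
\[ \frac{\deg\theta}{p-1}\leq2p+e+3-\frac{b(p-e+1)}{p-1}\leq1.81p. \]
By Lemma~\ref{separate}, a polynomial of degree at most $1.81p$ vanishes at all points of $Z$ except $P$. This is impossible, since $Z$ is $(1.9p-1)$-dependent.
\end{proof}

To apply the theorem, we need to know that the remaining points lie on a second hypersurface of low degree.

\begin{lem}\label{locus}
If $X$ has an ordinary point, then there is a form $W\in R$ of degree at most $7e$, not divisible by $F$, that vanishes at all points of $X$ that are not ordinary.
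\end{lem}

\begin{proof}
For constant vectors $a_1,a_2,a_3$, define $v(y)$ by
\[ B(v(y),z)=\det(y,\nu(y),a_1,a_2,a_3,z). \]
The entries of $v$ are forms of degree $e$. At a smooth point $P$ we have $v(P)\in T_P$, and every vector of $T_P$ is obtained for some choice of $a_1,a_2,a_3$. So we can choose two such fields $v_1,v_2$ for which
\[ W=Q(\nu)\,\bigl(Q(v_1)\,h_y(v_2,v_2)-Q(v_2)\,h_y(v_1,v_1)\bigr) \]
is nonzero at a given ordinary point. This form has the required properties.
\end{proof}

\section{Hypersurfaces without ordinary points}

If $X$ has no ordinary point, then either $Q(\nu)$ vanishes on $X$, or $h_y$ is a multiple of $B$ on the tangent space at the generic point. Over the complex numbers both cases are classical: the first gives the special line complexes, and the second the linear ones. The arguments survive in characteristic $p$ because the degree of $X$ is less than $p$, as we now check.

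\begin{lem}\label{null}
Suppose that $Q(\nu)$ vanishes on $X$, and let $P$ be a smooth point of $X$. Then the line $L_P=\langle P,\nu(P)\rangle=T_P^\perp$ lies on $X$. It contains at most $e$ singular points of $X$, and $L_{P'}=L_P$ for all its other points $P'$.
\end{lem}

\begin{proof}
Write $Q(\nu)=2\alpha F+\beta Q$ with polynomials $\alpha,\beta$, and let $\partial=\sum_i\nu_i\,\partial/\partial y_i$. Since $\partial Q=2eF$ and $\partial F=Q(\nu)$, the derivation $\partial$ acts on the domain $A=K[y]/(Q,F)$. Differentiating the expression for $Q(\nu)$, we find that in $A^6$,
\[ \partial y=\nu,\qquad \partial\nu=\alpha\nu+\beta y. \]
Let $s$ be an indeterminate with $\partial s=0$, and put
\[ \psi(s)=\nu(y+s\nu)\wedge y\wedge\nu. \]
This is a polynomial in $s$ of degree less than $e$, and $\psi(0)=0$. The chain rule and Euler's identity give
\[ \partial\psi=(1+\alpha s-\beta s^2)\frac{d\psi}{ds}+\bigl(\alpha+(e-1)\beta s\bigr)\psi. \]
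If $\psi$ had a lowest nonzero term $\psi_js^j$, then $1\leq j<p$, and the coefficient of $s^{j-1}$ in this equation would give $j\psi_j=0$. So $\psi=0$.

This means that $\nu$ maps the vector space $L_P$ into itself. Now $L_P$ is totally isotropic, so the derivative of $F(P+s\nu(P))$ with respect to $s$ is zero. Since $e<p$, it follows that $L_P\subseteq X$. On $L_P$, the product $y\wedge\nu(y)$ is a fixed bivector times a binary form of degree $e$, and this form is nonzero at $P$. The remaining claims follow.
\end{proof}

\begin{lem}\label{umbilic}
If $X$ has no ordinary point and $Q(\nu)$ does not vanish on $X$, then $e=1$.
\end{lem}

\begin{proof}
Let $y$ be the generic point of $X$, with one coordinate equal to $1$. Let $\partial_1,\partial_2,\partial_3$ be the partial derivatives of $K(X)$ with respect to a separating transcendence basis. Then $y,\partial_1y,\partial_2y,\partial_3y$ form a basis of $T_y$, and $\nu\notin T_y$.

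By assumption, $h_y=\lambda B$ on $T_y$ for some $\lambda\in K(X)$. Since $B(\partial_i\nu,z)=h_y(\partial_iy,z)$, the vector $\partial_i\nu-\lambda\partial_iy$ lies in $T_y^\perp=\langle y,\nu\rangle$. So $N=\nu-\lambda y$ satisfies
\[ \partial_iN=a_iy+b_iN \]
for some $a_i,b_i\in K(X)$. From $\partial_j\partial_iN=\partial_i\partial_jN$ we obtain $a_i\partial_jy-a_j\partial_iy\in\langle y,N\rangle$, and hence $a_1=a_2=a_3=0$. We now divide $N$ by one of its nonzero entries. Then all its derivatives vanish, so its entries are $p$-th powers in $K(X)$.

Let $P$ be a smooth point in our affine chart at which these entries are regular. Then $N-N(P)$ vanishes to order at least $p$ at $P$. Since $B(y,N)=0$, so does the linear function $B(y,N(P))$ on $X$. But a proper hyperplane section of $X$ has degree $2e<p$, and therefore has multiplicity less than $p$ at $P$. So $X$ lies in the hyperplane $N(P)^\perp$, and $e=1$.
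\end{proof}

\begin{teor}\label{degenerate}
Suppose that $X$ is defined over $\bF_p$ and has no ordinary point. Let $Z$ be a set of smooth rational points of $X$, with at most $10^{-5}p$ points on each rational line of $\cK$. Then some form $G\in R$ of degree at most $p/20$, not divisible by $F$, vanishes on $Z$.
\end{teor}

\begin{proof}
Being a threefold of degree $2e$, the variety $X$ has at most $2e(p^3+p^2+p+1)$ rational points.

Suppose first that $Q(\nu)$ vanishes on $X$. The line $L_P=T_P^\perp$ is rational if $P$ is. By Lemma~\ref{null}, these lines partition the smooth rational points of $X$ into sets of size at least $p+1-e$. Hence
\begin{equation}\label{few}
|Z|\leq\frac{10^{-5}p}{p+1-e}\cdot2e(p^3+p^2+p+1)\leq2.1\cdot10^{-5}\,ep^3.
\end{equation}
Otherwise, by Lemma~\ref{umbilic}, $X$ is a nonsingular quadric $Q(4,p)$. Each of its rational points is then on $p+1$ of its rational lines, and counting incidences gives (\ref{few}) again.

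Let $t=\lfloor p/20\rfloor$, so that $t-e\geq0.044p$. By (\ref{dims}), the part of degree $t$ of $R/(F)$ has dimension
\[ \dim R_t-\dim R_{t-e}>e(t-e)^3/3>2.8\cdot10^{-5}\,ep^3>|Z|. \]
So it contains a nonzero element that vanishes on $Z$.
\end{proof}

\section{Line classes with small parameter}

The results of Sections~4 to~6 combine into a statement that does not refer to line classes.

\begin{teor}\label{sparse}
Let $Z$ be a $2(p-1)$-dependent set of rational points of $\cK$ with $|Z|\leq5\cdot10^{-11}p^4$. Then some rational line of $\cK$ contains more than $10^{-5}p$ points of $Z$.
\end{teor}

\begin{proof}
Suppose not. Since $Z$ is nonempty, we have $p\geq10^5$. Let $k=\lfloor p/200\rfloor$. By (\ref{dims}),
\[ \dim R_k>(k+1)^4/12>5\cdot10^{-11}p^4, \]
so some nonzero element of $R_k$ vanishes on $Z$. By Lemma~\ref{smooth}, there are a prime $F$ of degree $e\leq p/200$ and a $1.9p$-dependent set $Z'\subseteq Z$ of smooth points of $X=V(F)$.

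We claim that some form $G\in R$ of degree at most $p/20$, not divisible by $F$, vanishes on $Z'$. There are three cases.

(i) If $X$ is not defined over $\bF_p$, then we obtain $G$ by raising the coefficients of $F$ to the $p$-th power.

(ii) If $X$ has an ordinary point, then we take the form $W$ of Lemma~\ref{locus}. It has degree at most $7p/200$, and it vanishes on $Z'$ by Theorem~\ref{ordinary}.

(iii) In the remaining case, $G$ exists by Theorem~\ref{degenerate}.

So $Z'\subseteq V(F,G)$, where $F$ and $G$ are coprime. This contradicts Corollary~\ref{surfaces}.
\end{proof}

We can now prove our main result.

\begin{teor}\label{main}
Let $p$ be a prime, and let $T$ be a nonempty Cameron--Liebler line class in $\PG(3,p)$ with parameter $x\leq10^{-11}p^2$. Then $T$ consists of the lines through a point, or of the lines in a plane, or it is a disjoint union of one set of each kind. In particular, $x\leq2$.
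\end{teor}

\begin{proof}
Since $x\geq1$, the prime $p$ is odd. Suppose that $T$ contains no generator. By Lemma~\ref{thin}, every rational line of $\cK$ then contains at most
\[ \bigl(10^{-11}+2\sqrt{10^{-11}}\bigr)p<10^{-5}p \]
points of $T$. Moreover, $|T|=x(p^2+p+1)\leq2\cdot10^{-11}p^4$, and $T$ is $2(p-1)$-dependent by Theorem~\ref{depend}. This contradicts Theorem~\ref{sparse}.

So $T$ contains a generator $\pi$, and $T\setminus\pi$ is a class with parameter $x-1$. By induction on $x$, the set $T$ is a disjoint union of generators. Since two generators of the same family meet, there is at most one from each family.
\end{proof}

Applying the theorem also to the complement, and using the examples of \cite{BD}, we obtain the order of magnitude announced in the introduction.

\begin{cor}
Let $p$ be an odd prime. Every nontrivial Cameron--Liebler line class in $\PG(3,p)$ has parameter $x$ with $\min(x,\,p^2+1-x)>10^{-11}p^2$. The least parameter of a nontrivial class lies between $10^{-11}p^2$ and $(p^2+1)/2$.
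\end{cor}

\begin{remark}
That the field is prime is used in two ways. In Theorem~\ref{depend} it makes the multinomial coefficients nonzero. In Lemma~\ref{smooth} and in Sections~4 to~6, it ensures that forms whose degree is a small fraction of the field size have degree below the characteristic. We make no claim about proper prime powers $q$, for which the order of the least parameter of a nontrivial class is left open.
\end{remark}

\end{document}
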